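\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\IE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\nm}[1]{[\![#1]\!]}
\allowdisplaybreaks

\begin{document}
\title{\large\bf Critical oriented percolation in a fluctuating environment\\ and superBrownian motion}
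\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chetwynd-Diggle and Klimek conjectured that critical interacting particle systems in random environments converge to superBrownian motion in a random environment. We prove this, in the sense of finite-dimensional distributions, for spread-out oriented percolation of fixed range in dimensions $d>4$. The only input is the Gaussian behaviour of the unperturbed two-point function. When the environment varies in time alone, we also locate the critical point to second order in the amplitude of the noise. It is not where the scaling limit predicts. The limit survives as soon as its logarithmic growth rate is positive, whereas the particle system needs this rate to exceed $1/(2d)$ times the environmental variance.

\medskip\noindent{\bf MSC 2020 Subject Classification:} Primary: 60K35, 60K37, 60J68. Secondary: 60F05, 82B43, 92D25.
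\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a new type appears in a spatially distributed population, that on average it just replaces itself, and that the environment pushes its fertility up and down from one generation to the next. We ask how this type spreads while it is rare, and when it has a chance of becoming established.

If individuals reproduce independently, the answers are known. Their number is a branching process in a random environment, which can survive when the mean logarithmic growth rate is positive (Smith and Wilkinson, 1969). With spatial motion, the scaling limit is the superBrownian motion in a random environment of Mytnik (1996); see also Nakashima (2015). Its long-time behaviour is studied by Mytnik and Xiong (2007), Chen, Ren and Zhao (2026) and Hong, Xiong and Xu (2026).

In space, however, even a rare type competes with itself, since relatives are born next to each other. In a constant environment this often changes only the constants in the limit. SuperBrownian motion arises from the voter model (Cox, Durrett and Perkins, 2000), the spatial Lambda-Fleming-Viot process (Cox and Perkins, 2020), contact processes of diverging range (Durrett and Perkins, 1999), and critical oriented percolation of large fixed range above four dimensions (van der Hofstad and Slade, 2003).

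Chetwynd-Diggle and Klimek (2019) obtained Mytnik's process from a spatial Lambda-Fleming-Viot model with fluctuating selection, in a regime where the interaction between relatives disappears. Klimek and Rosati (2020) treat a static environment in a similar regime. The first of these papers conjectures that Mytnik's process is the universal limit of critical interacting particle systems in random environments.

We prove the conjecture for oriented percolation, that is, for the contact process in discrete time. Here the interaction does not weaken under the scaling, the critical point is not explicit, and the population size is not a martingale. The difficulty is one of size. The critical window for $N$ generations has width $1/N$, but the environment must move the parameter by $N^{-1/2}$ in each generation. The response of the critical system is therefore needed to second order.

We then turn to establishment in an environment which is constant in space. After $n$ generations the population is at most of order $n^d$, so a long enough run of bad generations can destroy it even if it typically grows. This effect is invisible in the scaling limit. We show that it shifts the critical point within the scaling window, and we compute the shift. The relevance of temporal disorder was predicted by Kinzel (1985). The competition between bad periods and growth in volume underlies the non-rigorous renormalisation of Vojta and Hoyos (2015). Kesten, Sidoravicius and Vares (2022) proved survival in one dimension when bad generations are sufficiently rare.

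The proofs have four ingredients.
\begin{enumerate}
\item An exact formula for the effect of perturbing one generation. It holds because an oriented path crosses each generation only once, and it takes the place of a lace expansion in the random environment.
\item A Liouville theorem for the unperturbed process, which gives local equilibrium. Its last step is the classical argument of Choquet and Deny. The equilibrium is related to the incipient infinite cluster of van der Hofstad, den Hollander and Slade (2002) and to the eigenmeasures of Swart (2009).
\item Approximate duality, in the spirit of Mytnik (1996).
\item For survival, a second moment computation along the unpredictable paths of Benjamini, Pemantle and Peres (1998). We control it by fractional moments, as is done for pinning models (Toninelli, 2008).
\end{enumerate}

\subsection{Statement of main results}

Let $p:\IZ^d\to[0,1)$ be symmetric and finitely supported, and suppose that the random walk with steps proportional to $p$ is irreducible and aperiodic. In the unperturbed model, with law $\bP$, the bonds from $(x,n)$ to $(y,n+1)$ are open independently, with probability $p(y-x)$. The bonds starting at time $n$ form \emph{layer} $n$. We write $\to$ for connection by an open oriented path, possibly of length zero, and set
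\[
\tau_n(x)=\bP\big((0,0)\to(x,n)\big),\qquad G=\sum_{n\ge0}\tau_n*\tau_n .
\]

\begin{condition}\label{MF}
We have $d>4$, and there are $A,\sigma,C\in(0,\infty)$ such that
\[
\sup_x\tau_n(x)\le C(n+1)^{-d/2},\qquad
\lim_{n\to\infty}\sum_x\tau_n(x)e^{i\vartheta\cdot x/\sqrt n}=Ae^{-\sigma^2\vartheta\cdot\vartheta/2}\quad(\vartheta\in\IR^d).
\]
\end{condition}

By Theorem 1.1 of van der Hofstad and Slade (2003), Condition~\ref{MF} holds for every $d>4$ when $p$ is the critical multiple of the uniform distribution on $\{x:0<\|x\|_\infty\le L\}$ and $L\ge L_0(d)$. Our results are unconditional for these models. We assume Condition~\ref{MF} throughout.

\begin{definition}[Oriented percolation in a fluctuating environment]
Let $(\xi_n)_{n\in\IZ}$ be independent, identically distributed, centred random fields on $\IR^d$, bounded by a constant. Assume that $q(x,y)=\IE[\xi_0(x)\xi_0(y)]$ is uniformly continuous. Fix $s\in\IR$ and, for large $N$, put
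\[
\theta_n(x)=\frac{\xi_n(x/\sqrt N)}{\sqrt N}+\frac sN .
\]
Given $\xi$, under $\bP^\xi$ the bonds from $(x,n)$ to $(y,n+1)$ are open independently, with probability $p(y-x)(1+\theta_n(x))$. The population started from a finite set $\eta_0$ is $\eta_n=\{x:\eta_0\times\{0\}\to(x,n)\}$. Its rescaling is
\[
X^N_t=\frac1{AN}\sum_{x\in\eta_{\lfloor Nt\rfloor}}\delta_{x/\sqrt N},\qquad t>0 .
\]
\end{definition}

\begin{definition}[SuperBrownian motion in a random environment]\label{SBMRE}
Let $\gamma,\kappa_1>0$ and let $b$ be bounded and uniformly continuous. We consider the continuous process $X$, with values in the finite measures on $\IR^d$, such that for $\phi\in C_b^2$
\[
X_t(\phi)-X_0(\phi)-\int_0^tX_r\Big(\frac{\sigma^2}2\Delta\phi+b\phi\Big)\dd r
\]
is a martingale with quadratic variation
\[
\int_0^t\Big(\gamma X_r(\phi^2)+\kappa_1^2\iint q(x,y)\phi(x)\phi(y)X_r(\dd x)X_r(\dd y)\Big)\dd r .
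\]
\end{definition}

For the construction see Mytnik (1996) and Mytnik and Xiong (2007). The drift is added by Dawson's Girsanov theorem.

\begin{theorem}\label{main}
There are constants $\gamma>0$, $\kappa_1>0$ and $\kappa_2\ge0$, depending only on $p$, for which the following holds. Let $X$ be the process of Definition~\ref{SBMRE} with
\[
b(x)=\kappa_1s-\kappa_2\,q(x,x).
\]
\begin{enumerate}
\item[(a)] Suppose that the deterministic sets $\eta_0=\eta_0^N$ satisfy, for a finite measure $\mu$,
\begin{equation}\label{init}
\frac1N\sum_{x\in\eta_0}\delta_{x/\sqrt N}\to\mu\ \text{ weakly},\qquad \frac1N\sum_{x\ne y\in\eta_0}G(x-y)\to0 .
\end{equation}
Then, under $\IE\bP^\xi$, the finite-dimensional distributions of $(X^N_t)_{t>0}$ converge to those of $X$ started from $\mu$.
\item[(b)] Suppose that $\eta_0=\{0\}$. For $0<t_1<\dots<t_l$ and bounded uniformly continuous $\phi_i\ge0$,
\[
\lim_{N\to\infty}N\,\IE\bE^\xi\Big[1-e^{-\sum_iX^N_{t_i}(\phi_i)}\Big]=\lim_{a\downarrow0}\frac1a\,E_{a\delta_0}\Big[1-e^{-\sum_iX_{t_i}(\phi_i)}\Big].
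\]
\end{enumerate}
\end{theorem}

\begin{remark}
The constants are defined in Proposition~\ref{local} and in \eqref{kappa}. One should think of $\kappa_i$ as the proportion of layers in which exactly $i$ bonds lie on open paths between the ends of a long connection. For independent branching walks the corresponding values are $\kappa_1=1$ and $\kappa_2=0$.

The second part of \eqref{init} says that the founders are not clumped. By \eqref{l2} below, it holds in probability for $N$ independent points drawn from a bounded density on scale $\sqrt N$. No sparsity is imposed on the dynamics.
\end{remark}

Suppose now that $\xi_n(x)=\xi_n$ does not depend on $x$, and that $\IE\xi_0^2=1$. The total mass of $X$ is then a Feller diffusion in a Brownian environment. It survives with positive probability if and only if
\[
\lambda:=\kappa_1s-\kappa_2-\tfrac12\kappa_1^2
\]
is positive (B\"oinghoff and Hutzenthaler, 2012). The particle system has a different threshold.

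\begin{theorem}\label{threshold}
Let the environment be constant in space with variance one, and let $\eta_0=\{0\}$.
\begin{enumerate}
\item[(a)] If $\lambda<\kappa_1^2/(2d)$, then for all large $N$ the population dies out almost surely.
\item[(b)] If $\lambda>\kappa_1^2/(2d)$, then for all large $N$ and almost every environment it survives with positive probability.
\end{enumerate}
\end{theorem}

Write $\eps=N^{-1/2}$. By monotonicity in $s$, the model with bond probabilities $p(\cdot)(z+\eps\xi_n)$ has critical point
\[
z_c(\eps)=1+\Big(\frac{\kappa_2}{\kappa_1}+\frac{\kappa_1}2+\frac{\kappa_1}{2d}\Big)\eps^2+o(\eps^2).
\]
The first correction comes from the interaction, and the second from the difference between arithmetic and geometric means. The third comes from the finite dimension of space.

\begin{remark}
The conjecture does not specify a class of systems, and we prove it for those satisfying Condition~\ref{MF}. We do not treat the contact process in continuous time, tightness on path space, or the critical point in environments which vary in space.
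\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec2} proves the Liouville theorem and its consequences for the unperturbed process. Section~\ref{sec3} computes the effect of the environment in a single generation. Theorem~\ref{main} is proved in Section~\ref{sec4}, and Theorem~\ref{threshold} in Section~\ref{sec5}. Appendix~\ref{app} recalls the correlation inequalities and the result on unpredictable paths that we use.

\section{Local equilibrium of the unperturbed process}\label{sec2}

We write $|x|$ for the supremum norm, $\Lambda_R=\{x\in\IZ^d:|x|\le R\}$, and $|f|_r$ for the norm in $\ell^r(\IZ^d)$. Let $p$ be supported in $\Lambda_L$, and fix $e$ with $p(e)>0$. Condition~\ref{MF} gives
\begin{equation}\label{l2}
|\tau_n*\tau_n|_2\le C(n+1)^{-d/4},\qquad\text{so that } G\in\ell^2 .
\end{equation}
The function $G_*(z)=\sum_{w\in\Lambda_{2L}}G(z+w)$ is also in $\ell^2$. The symbol $\eps_R$ denotes a quantity which tends to zero as $R\to\infty$ and may change from line to line.

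Let $\bP_B$ be the law of the unperturbed process started from a finite set $B$, with $B=\{0\}$ if there is no subscript. Reversing the bonds gives the self-duality
\[
\bP_B(\eta_n\cap B'\ne\emptyset)=\bP_{B'}(\eta_n\cap B\ne\emptyset).
\]
Two paths are either disjoint or have a last common vertex. The BK inequality therefore gives
\begin{equation}\label{tree}
\bP_B(x,y\in\eta_n)\le\bP_B(x\in\eta_n)\bP_B(y\in\eta_n)+\sum_{m\le n}\sum_z\bP_B(z\in\eta_m)\tau_{n-m}(x-z)\tau_{n-m}(y-z),
\end{equation}
where the first term can be omitted if $B=\{0\}$. From this and the corresponding bound for three points,
\begin{equation}\label{mom}
\sum_x\bP(x,x+z\in\eta_n)\le CG(z),\qquad\bE|\eta_n|^2\le C(n+1),\qquad\bE|\eta_n|^3\le C(n+1)^2 .
\end{equation}

\subsection{Main results of this section}
For a function $u$ of finite sets, put $\nabla_xu(B)=u(B\cup\{x\})-u(B)$.

\begin{definition}
Let $\cH$ be the vector space of families $(u_k)_{k\in\IZ}$ of real functions of finite subsets of $\IZ^d$ such that $u_k(\emptyset)=0$ and, for some $C$ and all $k$, $B$ and $x\ne y$,
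\[
u_k(B)=\bE_Bu_{k+1}(\eta_1),\qquad|\nabla_xu_k(B)|\le C,\qquad|\nabla_x\nabla_yu_k(B)|\le CG(x-y).
\]
\end{definition}

Let $h$ be a pointwise limit point of the Ces\`aro means of the functions $B\mapsto A^{-1}\bE_B|\eta_n|$. It is translation invariant, increasing and subadditive, with $h(\{0\})=1$ and $h(B)=\bE_Bh(\eta_1)$. The second difference of $\bE_B|\eta_n|$ is bounded in absolute value by the expected number of sites reached from both $x$ and $y$. This is at most $CG(x-y)$, by duality and \eqref{mom}. Hence the constant family $u_k=h$ belongs to $\cH$.

\begin{theorem}[Liouville theorem]\label{liouville}
Every element of $\cH$ is a constant multiple of $h$.
\end{theorem}

Call a function $F$ of subsets $S\subset\IZ^d$ \emph{local} if it depends on finitely many sites and $F(\emptyset)=0$. The indicators $\ind\{S\cap B\ne\emptyset\}$, for $B$ finite and nonempty, form a basis of the local functions. Let $\nu$ be the linear functional which gives them the values $h(B)$. Let $\mathfrak g_n$ be the centred Gaussian density with covariance $\sigma^2nI$, restricted to $\IZ^d$.

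\begin{proposition}\label{local}
As $n\to\infty$,
\begin{enumerate}
\item[(a)] $\sum_x|\bE F(\eta_n-x)-\nu(F)\tau_n(x)|\to0$ for every local $F$; in particular, $\nu$ is positive;
\item[(b)] $|A^{-1}\tau_n-\mathfrak g_n|_1\to0$;
\item[(c)] $n^{-1}\bE[h(\eta_n)^2]$ converges to a constant $\gamma\in(0,\infty)$.
\end{enumerate}
\end{proposition}

\subsection{Isolated particles - proof of Theorem~\ref{liouville}}
Say that $x\in S$ is \emph{$\epsilon$-isolated} if $\sum_{y\in S\setminus\{x\}}G(y-x)\le\epsilon$. Let $I_\epsilon(S)$ be the number of such points.

\begin{lemma}\label{isolated}
For each $\epsilon>0$ there is $c>0$ such that $\limsup_n\bE_BI_\epsilon(\eta_n)\ge c\,h(B)$ for all finite $B$.
\end{lemma}

\begin{proof}
Put $M=\limsup_n\bE_B|\eta_n|$, so that $Ah(B)\le M<\infty$. Choose $R$, independently of $B$, so that $g=G_*\ind_{\Lambda_R^c}$ satisfies $\sum_zg(z)G(z)\le\epsilon/2$. By \eqref{l2} and \eqref{tree},
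\[
\limsup_n\bE_B\sum_{x,y\in\eta_n}g(y-x)\le M\epsilon/2 .
\]
Call $x\in\eta_n$ good if $\sum_{y\in\eta_n}g(y-x)\le\epsilon$. By Markov's inequality, the expected number of good points has upper limit at least $M/2$.

Let $x$ be good. With conditional probability at least $c(R)>0$, the only open bond of layer $n$ starting in $x+\Lambda_R$ is the one from $x$ to $x+e$. Every other point of $\eta_{n+1}$ then has a parent outside $x+\Lambda_R$, so $x+e$ is $\epsilon$-isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{liouville}]
Let $u\in\cH$. We have $|u_k(B)|\le C\bE_B|\eta_n|$ for every $n$, and hence $|u_k|\le CAh$. Thus
\[
\ell(u)=\inf_{k,\,B\ne\emptyset}u_k(B)/h(B)
\]
is finite. The function $w=u-\ell(u)h$ is a nonnegative element of $\cH$ with $\ell(w)=0$.

We claim that $a=\inf_{k,x}w_k(\{x\})$ is zero. Suppose not, and let $\epsilon$ be small. By the bound on second differences, removing an $\epsilon$-isolated point from a set lowers $w_k$ by at least $a-C\epsilon\ge a/2$. The other isolated points remain isolated. Since $w\ge0$, it follows that $w_k\ge aI_\epsilon/2$. Now $w_k(B)=\bE_Bw_{k+n}(\eta_n)$ for all $n$, so Lemma~\ref{isolated} gives $\ell(w)>0$. This contradiction proves the claim.

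Choose $(k_i,x_i)$ with $w_{k_i}(\{x_i\})\to0$. Observe that $w_{k_i}(\{x_i\})\ge\bP(\eta_j=B)\,w_{k_i+j}(x_i+B)$. For nonempty $B$ this probability is positive for all large $j$, by aperiodicity and because $p<1$. For those $j$,
\begin{equation}\label{extremal}
u_{k_i+j}(x_i+B)\to\ell(u)h(B)\qquad(i\to\infty).
\end{equation}

Fix $z\in\IZ^d$ and $m\in\{0,1\}$, and apply \eqref{extremal} to the element $u'_k(B)=u_{k+m}(B+z)-u_k(B)$ of $\cH$. For each integer $M\ge1$ and large $j$, telescoping along the sequence associated with $u'$ gives
\[
u_{k_i+j+Mm}(\{x_i+Mz\})-u_{k_i+j}(\{x_i\})\to M\ell(u').
\]
The left side is bounded uniformly in $M$. So $\ell(u')=0$, and $u'\ge0$. The same argument applies to $-u'$, so $u'=0$. Thus $u$ is invariant under shifts of space and time, and \eqref{extremal} says that $u=\ell(u)h$.
\end{proof}

\subsection{Local statistics - proof of Proposition~\ref{local}}

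\begin{proof}[Proof of (a)]
Take any $n_i\to\infty$ and $x_i\in\IZ^d$, and consider
\[
u^i_k(B)=n_i^{d/2}\,\bP\big(\eta_{n_i-k}\cap(x_i+B)\ne\emptyset\big).
\]
By duality, $u^i_k(B)=\bE_Bu^i_{k+1}(\eta_1)$. The first differences are bounded by Condition~\ref{MF}. For the second differences, splitting \eqref{tree} at $m=n/2$ gives
\[
n^{d/2}\,\bP(x,y\in\eta_n)\le CG(x-y)+Cn^{1-d/2}.
\]
Every pointwise limit point of $u^i$ therefore lies in $\cH$. By Theorem~\ref{liouville},
\[
n^{d/2}\sup_x\big|\bP(\eta_n\cap(x+B)\ne\emptyset)-h(B)\tau_n(x)\big|\to0 .
\]
Sum this over $|x|\le M\sqrt n$. The remaining $x$ contribute little when $M$ is large, since the measures $\tau_n$ are tight on scale $\sqrt n$. Linearity gives (a).
\end{proof}

We shall use the following decomposition twice. Tile $\IZ^d$ by cubes of side $R$, with an independent uniform offset which is included in the expectation $\bE$. Let $Q_x$ be the cube containing $x$, and set
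\[
g_x(B)=\ind_{\{x\in B\}}\frac{h(B\cap Q_x)}{|B\cap Q_x|}\in[0,1],\qquad\cE(B)=\sum_{x,y\in B,\ Q_x\ne Q_y}G(x-y).
\]
Then
\begin{equation}\label{cubes}
\begin{gathered}
\sup_k\bE\,\cE(\eta_k)\le\eps_R,\qquad\Big|h(B)-\sum_xg_x(B)\Big|\le C\cE(B),\\
\limsup_{k\to\infty}\sum_x\big|\bE g_x(\eta_k)-A^{-1}\tau_k(x)\big|\le\eps_R .
\end{gathered}
\end{equation}
Indeed, \eqref{mom} bounds the first quantity by $C\sum_zG(z)^2\min(1,|z|/R)$. The second bound follows by adding the points of $B$ one at a time. For the third, the average of $g_x(B)$ over the offset is a local function of $B-x$. By (a), $\bE g_\cdot(\eta_k)-c_R\tau_k\to0$ in $\ell^1$ for some constant $c_R$. Summing over $x$ and using $\bE h(\eta_k)=1$ gives $|Ac_R-1|\le\eps_R$.

\begin{proof}[Proof of (b)]
Apply Bonferroni's inequalities to the pieces $B\cap Q$, and then duality and (a) to each piece. For fixed $R$, as $m\to\infty$,
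\[
\sum_z\Big|\bP_B(z\in\eta_m)-\sum_xg_x(B)\tau_m(z-x)\Big|\le C\cE(B)+o(1)|B| .
\]
Taking $B=\eta_k$ and using \eqref{cubes}, we obtain
\begin{equation}\label{semigroup}
|\tau_{k+m}-A^{-1}\tau_k*\tau_m|_1\to0\qquad\text{as }\min(k,m)\to\infty .
\end{equation}

We next show that the Fourier transforms satisfy $A^{-1}\hat\tau_n-\hat{\mathfrak g}_n\to0$ uniformly on $[-\pi,\pi]^d$. It suffices to consider three kinds of sequence $\vartheta_n$.
\begin{itemize}
\item If $\sqrt n\,\vartheta_n$ is bounded, use Condition~\ref{MF}, in which the convergence is automatically locally uniform.
\item If $\vartheta_n\to0$ and $\sqrt n|\vartheta_n|\to\infty$, use \eqref{semigroup} with $k=\lfloor M/(\vartheta_n\cdot\vartheta_n)\rfloor$. It gives $\limsup|\hat\tau_n(\vartheta_n)|\le Ae^{-\sigma^2M/2}$ for every $M$.
\item If $\vartheta_n$ stays away from zero, use $|\tau_n(\cdot+z)-\tau_n|_1\to0$, which is (a) for $F(S)=\ind\{z\in S\}$.
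\end{itemize}
Write $n=k+m$ with $|k-m|\le1$. Parseval's identity now gives $|A^{-2}\tau_k*\tau_m-\mathfrak g_k*\mathfrak g_m|_2=o(n^{-d/4})$. By Cauchy--Schwarz on $\Lambda_{M\sqrt n}$ and tightness, this difference tends to zero in $\ell^1$. Together with \eqref{semigroup}, this proves (b).
\end{proof}

\begin{proof}[Proof of (c)]
Since $h(\eta_k)$ is a martingale, it suffices to show that $\gamma_k=\bE\operatorname{Var}(h(\eta_{k+1})\mid\eta_k)$ has a finite positive limit. Given $\eta_k$, the indicators of $\{x\in\eta_{k+1}\}$ are independent, with means $r_x\le1-c$. Reveal them in lexicographic order, and put $D_x=\nabla_xh(\eta_{k+1}\setminus\{x\})\in[0,1]$. Then
\[
\gamma_k=\bE\sum_xr_x(1-r_x)\,\bE[D_x\mid\eta_k,\text{ the indicators before }x]^2 .
\]
Replacing $\eta_{k+1}$ by $\eta_{k+1}\cap(x+\Lambda_R)$ in $D_x$ changes this by at most
\[
C\sum_{|y-x|>R}\bP(x,y\in\eta_{k+1})G(x-y)\le\eps_R .
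\]
After the replacement, the $x$th term is the mean of a local function of $\eta_k-x$. So $\gamma_k$ converges, by (a).

For small $\epsilon$ we have $D_x\ge1/2$ at every $\epsilon$-isolated point. By the inequalities of Jensen and Cauchy--Schwarz,
\[
\gamma_k\ge c\,\frac{\big(\bE\sum_{x\in\eta_{k+1}}D_x\big)^2}{\bE|\eta_{k+1}|}\ge c'\big(\bE I_\epsilon(\eta_{k+1})\big)^2 .
\]
Lemma~\ref{isolated} shows that the limit is positive.
\end{proof}

\section{The effect of the fluctuating environment}\label{sec3}

From now on $\|\cdot\|_r$ is the $L^r$ norm with respect to the environment, with $1\le r<\infty$. In this section and the next, all times are at most a fixed multiple of $N$. Constants may depend on that multiple and on $r$.

\subsection{Comparison estimate}
A \emph{connection event} is an event $E=\{S\to S'\}$, where $S$ is a finite set of vertices. The set $S'$ may be random, independently of the bonds and the environment. For a set $I$ of layers, let $\bP^{\xi,I}$ be the measure in which only the layers in $I$ are perturbed.

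Fix a layer $n$, and condition on $S'$ and on all other layers. A path uses at most one bond of layer $n$. So either $E$ already occurs, or there is a finite set of bonds in layer $n$ such that $E$ occurs exactly when one of them is open. In the second case we call the open bonds of this set \emph{useful}. Let $J$ be the number of useful bonds, and let $x_1,\dots,x_J$ be their starting points.

\begin{lemma}\label{layer}
If $n\notin I$, then
\[
\bP^{\xi,I\cup\{n\}}(E)-\bP^{\xi,I}(E)=-\bE^{\xi,I}\Big[\prod_{i=1}^J\big(-\theta_n(x_i)\big);\,J\ge1\Big].
\]
\end{lemma}

\begin{proof}
In the second case above, index the set of bonds by $a$. The perturbed conditional probability of $E^c$ is $\prod_a\big((1-p_a)+p_a(-\theta_a)\big)$. This is the unperturbed expectation of the product of $-\theta_a$ over the open bonds. The contribution of $J=0$ is the unperturbed conditional probability of $E^c$.
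\end{proof}

\begin{proposition}\label{compare}
Let $I'\subset I$, and let $E$ be a connection event of positive probability. The ratio $Z=\bP^{\xi,I}(E)/\bP^{\xi,I'}(E)$ satisfies
\[
\|Z\|_r+\|1/Z\|_r\le C,\qquad\|Z-1\|_r\le C\sqrt{|I\setminus I'|/N},
\]
where $C$ does not depend on $E$, $I$, $I'$ or $N$.
\end{proposition}

\begin{proof}
Switch on the layers of $I\setminus I'$ one at a time. Since $\{J\ge1\}\subset E$, Lemma~\ref{layer} shows that layer $n$ multiplies the probability by
\[
1+\sum_xa_x\theta_n(x)+O(1/N),\qquad a_x\ge0,\quad\sum_xa_x\le1 .
\]
The error bound is deterministic, and the $a_x$ depend only on the layers already switched on. The factor is therefore $1+O(N^{-1/2})$, and its conditional mean is $1+O(1/N)$. Any fixed real power of it has conditional mean $1+O(1/N)$ as well, which gives the first bound. The second follows from the first and Burkholder's inequality.
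\end{proof}

\subsection{The dual process}\label{dual}
Fix $0<t_1<\dots<t_l$, integers $n_i$ with $n_i/N\to t_i$, and bounded uniformly continuous functions $\phi_i\ge0$. Colour each vertex $(x,n_i)$ green, independently, with probability $1-\exp(-\phi_i(x/\sqrt N)/(AN))$. Define
\[
\zeta_n=\{x:(x,n)\to\text{a green vertex}\},\qquad u_n(B)=N\,\bP^\xi(\zeta_n\cap B\ne\emptyset),\qquad v_n(x)=u_n(\{x\}).
\]
The function $u_n$ depends only on $(\xi_j)_{j\ge n}$. When $n_i=\lfloor Nt_i\rfloor$,
\begin{equation}\label{laplace}
\bE^\xi e^{-\sum_iX^N_{t_i}(\phi_i)}=1-u_0(\eta_0)/N .
\end{equation}

Let $c_n(x,y)$ be $N$ times the covariance of $\{x\in\zeta_n\}$ and $\{y\in\zeta_n\}$ under $\bP^\xi$. It is nonnegative by Harris' inequality. The BK inequality, applied at the first common vertex of two paths, gives
\[
c_n(x,y)\le\sum_{m\ge n}\sum_z\bP^\xi\big((x,n)\to(z,m)\big)\,\bP^\xi\big((y,n)\to(z,m)\big)\,v_m(z).
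\]
Without the perturbation, $v_m$ is bounded by $C\sum_i\sup\phi_i$. Proposition~\ref{compare} and H\"older's inequality thus yield
\begin{equation}\label{apriori}
\|v_n(x)\|_r\le C,\qquad\|c_n(x,y)\|_r\le CG(x-y),\qquad\|N\bP^\xi(x,y\in\zeta_n)\|_r\le CG(x-y)+\frac CN .
\end{equation}

We also need a Poisson approximation, of the kind introduced by Newman (1980). The variable $|\zeta_n\cap B|-\ind\{\zeta_n\cap B\ne\emptyset\}$ is increasing. By Harris' inequality, the covariance of the events that $\zeta_n$ meets $B$ and that it meets $B'$ lies between $0$ and $N^{-1}\sum_{x\in B,y\in B'}c_n(x,y)$. Let $\Psi(z)=N(1-e^{-z/N})$. For any partition $(B_i)$ of $B$, induction on the number of pieces gives
\begin{equation}\label{poisson}
\Big|u_n(B)-\Psi\Big(\sum_iu_n(B_i)\Big)\Big|\le\sum_{i\ne j}\sum_{x\in B_i,\,y\in B_j}c_n(x,y)+\frac1N\sum_iu_n(B_i)^2 .
\end{equation}

Fix a small $\rho>0$, and call $n\ge0$ \emph{regular} if $|n-n_i|\ge\rho N/2$ for every $i$.

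\begin{lemma}[Local equilibrium]\label{LE}
For every local $F$, uniformly in $x$ and in regular $n$,
\[
\|N\bE^\xi F(\zeta_n-x)-\nu(F)v_n(x)\|_r\to0\qquad(N\to\infty).
\]
\end{lemma}

\begin{proof}
By \eqref{apriori} and interpolation we may take $r=2$. Choose any regular $n=n(N)$, sites $x=x(N)$ and random variables $Y_N$ with $\|Y_N\|_2\le1$. Consider the deterministic functions
\[
\bar u_k(B)=\IE[Y_N\,u_{n+k}(x+B)].
\]
For a fixed $B$, the perturbed and unperturbed one-step transition probabilities differ by $O(N^{-1/2})$. Together with \eqref{apriori}, this shows that every pointwise limit point of $\bar u$ belongs to $\cH$. By Theorem~\ref{liouville},
\[
\IE\big[Y_N\big(u_n(x+B)-h(B)v_n(x)\big)\big]\to0 .
\]
As $Y_N$ is arbitrary, the convergence holds in $L^2$. Linearity completes the proof.
\end{proof}

\subsection{A single generation}\label{single}
Let $m<n$ be such that all integers in $[m,n]$ are regular, and let $n-m\le\delta N+1$. For $m\le j\le n$, set
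\[
w_j(y)=N\,\bP^{\xi,[j,\infty)}\big((y,m)\to\text{a green vertex}\big).
\]
These functions interpolate between $w_m=v_m$ and $w_n(y)=\bE\,u_n(y+\eta_{n-m})$. They are bounded in every $L^r$.

Lemma~\ref{layer} computes $w_j-w_{j+1}$ under $\bP^{\xi,[j+1,\infty)}$. Under that measure, the set $S$ of sites reached from $(y,m)$ at time $j$ has the unperturbed law of $y+\eta_{j-m}$. The set $S$, the bonds of layer $j$ and the set $S'=\zeta_{j+1}$ are independent. The useful bonds are the open bonds from $S$ to $S'$. Let $J_x$ count those which start at $x$, and put
\[
\pi_{i,j}(x)=\frac Ni\,\bE^{\xi,[j+1,\infty)}[J_x;\,J=i],\qquad i=1,2 .
\]
For given sets $S,S'$ and an unperturbed layer between them, define
\begin{equation}\label{kappa}
F_{i,R}(S,S')=\frac1i\,\bE\Big[J_0;\sum_{x\in\Lambda_R}J_x=i\Big],\qquad\kappa_i=A\lim_{R\to\infty}(\nu\otimes\nu)(F_{i,R}).
\end{equation}
The function $F_{i,R}$ depends on finitely many sites and vanishes when either argument is empty. It is therefore a finite sum of products of local functions.

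\begin{proposition}\label{pivotal}
The limits in \eqref{kappa} exist, and $\kappa_1>0$. Uniformly in $y$, $m$, $n$ and $m+\sqrt N\le j<n$, as $N\to\infty$,
\[
\sum_x\big\|\pi_{i,j}(x)-\kappa_iA^{-1}\tau_{j-m}(x-y)\,v_{j+1}(x)\big\|_2\le C\delta+o(1).
\]
\end{proposition}

\begin{proof}
If $J_x\ge1$, then $x\in S$ and $S'$ meets $x+\Lambda_L$. By independence, \eqref{mom} and \eqref{apriori},
\begin{equation}\label{far}
\sum_{|x-x'|>R}\big\|N\bP^{\xi,[j+1,\infty)}(J_x\ge1,J_{x'}\ge1)\big\|_2\le C\sum_{|z|>R}G(z)G_*(z)+\frac CN\bE|S|^2\le\eps_R+C\delta .
\end{equation}
At this cost we may replace $\pi_{i,j}(x)$ by $N$ times the mean of $F_{i,R}(S-x,S'-x)$. By Proposition~\ref{local}(a) and Lemma~\ref{LE}, the latter equals
\[
(\nu\otimes\nu)(F_{i,R})\,\tau_{j-m}(x-y)\,v_{j+1}(x),
\]
up to errors whose $L^2$ norms sum to $o(1)$.

We have $\nu(0,z\in S)=2-h(\{0,z\})\le CG(z)$. The computation in \eqref{far} therefore also gives $(\nu\otimes\nu)(|F_{i,R}-F_{i,R'}|)\le\eps_R$ for $R'>R$. So the limits exist, and the estimate follows on letting $R\to\infty$.

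Finally, the event $\{0\in S,\,e\in S'\}$ has $\nu\otimes\nu$-mass one. On this event, the number of pairs $(x,x')\in(S\cap\Lambda_R)\times S'$ with $p(x'-x)>0$ has mean at most $C_0=C\sum_zG(z)G_*(z)$. Open the bond from $0$ to $e$ and close the others. Jensen's inequality gives $(\nu\otimes\nu)(F_{1,R})\ge p(e)(1-\max p)^{C_0}$ for every $R$.
\end{proof}

\section{Scaling limit - dynamics of the rare type}\label{sec4}

We keep the notation of Section~\ref{dual}. Let $P_t$ be the semigroup generated by $\sigma^2\Delta/2$, and put
\[
V_t(y)=v_{\lfloor Nt\rfloor}(\lfloor\sqrt Ny\rfloor),\qquad\cT_\rho=\{t\in[0,t_l+1]:|t-t_i|\ge\rho\text{ for all }i\}.
\]
For a random field $D$ which depends on $N$, write $\nm D=\limsup_N\sup_y\|D(y)\|_2$.

The first proposition says that $V$, run backwards in time, approximately solves a stochastic log-Laplace equation. The second describes what happens at the times $t_i$.

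\begin{proposition}\label{step}
Let $[t,t+\delta]\subset\cT_\rho$, $m=\lfloor Nt\rfloor$ and $n=\lfloor N(t+\delta)\rfloor$. Put
\[
f=V_{t+\delta},\qquad\cG=\sigma(\xi_j:j\ge n),\qquad W(y)=N^{-1/2}\sum_{m\le j<n}\xi_j\big(\lfloor\sqrt Ny\rfloor/\sqrt N\big).
\]
Then
\[
V_t=P_\delta f+\delta\Big(bf-\frac\gamma2f^2\Big)+\kappa_1fW+M+D,
\]
where $\IE[M\mid\cG]=0$ and, as $\delta\to0$, $\nm M=o(\sqrt\delta)$ and $\nm D=o(\delta)$, uniformly in $t$.
\end{proposition}

\begin{proposition}\label{inject}
For each $i$, $\nm{V_{t_i-\rho}-V_{t_i+\rho}-\phi_i}\to0$ as $\rho\to0$.
\end{proposition}

\subsection{A first approximation}
In the proofs we identify a site $y$ with the point $y/\sqrt N$. We begin with $w_n(y)=\bE u_n(B)$, where $B=y+\eta_k$ and $k=n-m$.

Apply \eqref{poisson} to the partition of $B$ by the cubes of \eqref{cubes}. The error in $w_n(y)$ has $L^r$ norm at most $\eps_R+O(R^d/N)$. By Lemma~\ref{LE}, and since $\Psi$ is $1$-Lipschitz, we may then replace $\sum_Qu_n(B\cap Q)$ by
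\[
H=\sum_xg_x(B)v_n(x)
\]
at a cost $o(1)$. The mean $\bE H$ is given by \eqref{cubes} and Proposition~\ref{local}(b). With $\Phi(z)=z-\Psi(z)$, we arrive at
\begin{equation}\label{hom}
\big\|w_n(y)-P_\delta f(y)+\bE\Phi(H)\big\|_r\le\eps_R+o(1).
\end{equation}
Since $0\le\Phi(z)\le z^2/(2N)$, \eqref{mom} and \eqref{apriori} give $\|\bE\Phi(H)\|_r\le C\delta$. Proposition~\ref{compare} gives $\|w_m(y)-w_n(y)\|_r\le C\sqrt\delta$. Hence
\begin{equation}\label{crude}
\sup_y\|V_t(y)-P_\delta V_{t+\delta}(y)\|_r\le C\sqrt\delta+o(1)\qquad(N\to\infty).
\end{equation}
This is uniform over $\delta$ bounded away from zero, as long as the times involved are regular.

\begin{lemma}\label{cont}
We have
\[
\lim_{a\to0}\limsup_{N\to\infty}\ \sup\big\{\|V_t(y)-V_{t'}(y')\|_r:\ t,t'\in\cT_\rho,\ |t-t'|+|y-y'|\le a\big\}=0 .
\]
\end{lemma}

\begin{proof}
Let $a\le\delta\le\rho/8$, and use \eqref{crude} to compare both terms with time $\max(t,t')+\delta$. For fixed $\delta$, the two heat kernels become close in $L^1$ as $a\to0$. The limit is therefore at most $C\sqrt\delta$, and $\delta$ is arbitrary.
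\end{proof}

\subsection{Proofs of Propositions~\ref{step} and~\ref{inject}}

\begin{proof}[Proof of Proposition~\ref{step}]
Limits are taken in the order $N\to\infty$, $R\to\infty$, $\delta\to0$.

\emph{The branching term.} Let $H'=v_n(y)\sum_xg_x(B)$. Since $0\le\Phi'(z)\le\min(1,z/N)$,
\begin{align*}
\|\bE\Phi(H)-\bE\Phi(H')\|_2&\le\frac CN\,\bE\Big[|B|\sum_{x\in B}\|v_n(x)-v_n(y)\|_4\Big]\\
&\le\frac CN\big(\bE|B|^3\big)^{1/2}\Big(\sum_x\tau_k(x-y)\|v_n(x)-v_n(y)\|_4^2\Big)^{1/2}.
\end{align*}
This is $o(\delta)$, by \eqref{mom} and Lemma~\ref{cont}. By \eqref{cubes}, replacing $H'$ by $v_n(y)h(B)$ costs $\eps_R$. Replacing $\Phi(z)$ by $z^2/(2N)$ then costs at most $C\bE|B|^3/N^2=O(\delta^2)$. Proposition~\ref{local}(c) and \eqref{hom} now give
\begin{equation}\label{branch}
\nm{w_n-P_\delta f+\tfrac12\gamma\delta f^2}=o(\delta).
\end{equation}

\emph{The environmental terms.} Write $w_m-w_n=\sum_j(w_j-w_{j+1})$, and reveal the $\xi_j$ in decreasing order of $j$. By Lemma~\ref{layer}, the conditional mean of the $j$th term is
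\begin{equation}\label{drift}
\frac1N\Big(s\sum_x\pi_{1,j}(x)-N\bE^{\xi,[j+1,\infty)}[q(x_1,x_2);J=2]\Big)+O(N^{-3/2}),
\end{equation}
and its centred part is
\begin{equation}\label{noise}
N^{-1/2}\sum_x\pi_{1,j}(x)\xi_j(x)+O(N^{-1}).
\end{equation}
The errors are measured in $L^2$. Those in \eqref{noise} are martingale differences, so both sums of errors vanish as $N\to\infty$. So does the contribution of the indices $j<m+\sqrt N$.

In \eqref{drift} we may replace the second term in the bracket by $\sum_x\pi_{2,j}(x)q(x,x)$. By \eqref{far} and the uniform continuity of $q$, this costs $\eps_R+C\delta+o(1)$. Now apply Proposition~\ref{pivotal}. Apart from a mass which vanishes with $\delta$, the measure $\tau_{j-m}(\cdot-y)$ lives within distance $\delta^{1/4}\sqrt N$ of $y$. Lemma~\ref{cont} and the uniform continuity of $q$ therefore give, uniformly in $j$,
\[
\eqref{drift}=N^{-1}\big(b(y)f(y)+o(1)\big),\qquad\sum_x\pi_{1,j}(x)\xi_j(x)=\kappa_1f(y)\xi_j(y)+o(1)
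\]
in $L^2$. The errors in the first relation sum to $o(\delta)$. Those in the second are martingale differences. Multiplied by $N^{-1/2}$ and summed, they give a term $M$ with $\IE[M\mid\cG]=0$ and $\nm M=o(\sqrt\delta)$. Adding \eqref{branch} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inject}]
Let $v'$ and $V'$ be defined using only the green vertices at times after $n_i$. Then $V_{t_i+\rho}=V'_{t_i+\rho}$, and Lemma~\ref{cont} applies to $V'$ in a fixed neighbourhood of $t_i$.

Put $m=\lfloor N(t_i-\rho)\rfloor$. By Proposition~\ref{compare}, switching off the layers in $[m,n_i)$ changes $v_m(y)$ by $O(\sqrt\rho)$. The set reached from $(y,m)$ at time $n_i$ then has the unperturbed law of $B=y+\eta_{n_i-m}$. We compute $N$ times the probability of reaching each kind of green vertex.

For those at time $n_i$, the result is $P_\rho\phi_i(y)+O(\rho)+o(1)$, by \eqref{mom} and Condition~\ref{MF}. For the later ones it is $v'_m(y)+O(\sqrt\rho)$, again by Proposition~\ref{compare}. For both kinds together it is at most $CN^{-1}\bE[|B|\sum_{x\in B}v'_{n_i}(x)]=O(\rho)$. Inclusion--exclusion and Lemma~\ref{cont} give the claim.
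\end{proof}

\subsection{Approximate duality - proof of Theorem~\ref{main}}

Let $X$ start from a finite measure $\mu$, independently of $\xi$. Its total mass has moments of all orders, bounded on compact time intervals. Define
\[
\mathcal L_N(t)=E\exp\Big(-\sum_{t_i<t}X_{t_i}(\phi_i)-X_t(V_t)\Big),
\]
where $E$ averages over both $X$ and $\xi$. We show that $\mathcal L_N$ is asymptotically constant.

Let $[t,t+\delta]\subset\cT_\rho$ and $f=V_{t+\delta}$, and put
\[
U=X_t(P_\delta f),\qquad U_1=X_t(V_t)-U,\qquad U_2=X_{t+\delta}(f)-U .
\]
Write $E'$ for conditional expectation given $\cG$ and $(X_r)_{r\le t}$. Let
\[
\mathcal Q=\kappa_1^2\iint q(x,y)f(x)f(y)X_t(\dd x)X_t(\dd y).
\]
In what follows, $o(\delta)$ refers to the upper limit in $N$ of the $L^1$ norm. Since $X$ is independent of $\xi$, Minkowski's inequality lets us integrate our pointwise estimates against $X_t$. Proposition~\ref{step} and \eqref{crude} give
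\[
E'U_1=\delta X_t\big(bf-\tfrac\gamma2f^2\big)+o(\delta),\qquad E'U_1^2=\delta\mathcal Q+o(\delta),\qquad|U_1|^3=o(\delta).
\]

For $U_2$, put $f_r=P_{t+\delta-r}f$. By the mild form of the martingale problem, $U_2$ is the sum of $\int_t^{t+\delta}X_r(bf_r)\dd r$ and a martingale increment with quadratic variation
\[
\int_t^{t+\delta}\Big(\gamma X_r(f_r^2)+\kappa_1^2X_r^{\otimes2}(q\cdot f_r\otimes f_r)\Big)\dd r .
\]
The first and second moment equations show that $E'X_r$ and $E'X_r^{\otimes2}$ differ from $X_tP_{r-t}$ and $(X_tP_{r-t})^{\otimes2}$ by at most $C\delta(1+X_t(1))^2$ in total variation. Using Lemma~\ref{cont}, the uniform continuity of $b$ and $q$, and Burkholder's inequality, we obtain
\[
E'U_2=\delta X_t(bf)+o(\delta),\qquad E'U_2^2=\delta\gamma X_t(f^2)+\delta\mathcal Q+o(\delta),\qquad|U_2|^3=o(\delta).
\]

Thus $E'[-U_i+U_i^2/2]$ is the same for $i=1$ and $i=2$, up to $o(\delta)$. Since $U$ and $U+U_i$ are nonnegative,
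\[
\big|e^{-U-U_i}-e^{-U}(1-U_i+U_i^2/2)\big|\le|U_i|^3 .
\]
It follows that $\limsup_N|\mathcal L_N(t)-\mathcal L_N(t+\delta)|=o(\delta)$. Summing and letting $\delta\to0$, we see that the change in $\mathcal L_N$ across each component of $\cT_\rho$ tends to zero.

It remains to cross the intervals $[t_i-\rho,t_i+\rho]$. By the mild form and the continuity of $V'$ used in Proposition~\ref{inject}, replacing $X_{t_i}$ and $X_{t_i+\rho}$ by $X_{t_i-\rho}$ in $\mathcal L_N(t_i+\rho)$ makes an error which vanishes with $\rho$. Proposition~\ref{inject} then shows that $\limsup_N|\mathcal L_N(t_i+\rho)-\mathcal L_N(t_i-\rho)|\to0$ as $\rho\to0$. Since $V_{t_l+1}=0$, we conclude that
\begin{equation}\label{duallimit}
\lim_{N\to\infty}\IE\,e^{-\mu(V_0)}=E_\mu\,e^{-\sum_iX_{t_i}(\phi_i)} .
\end{equation}

For (a), apply \eqref{poisson} to the partition of $\eta_0$ into single points. By \eqref{init} and \eqref{apriori}, the right side of \eqref{laplace} equals $\exp(-N^{-1}\sum_{x\in\eta_0}v_0(x))+o(1)$ in $L^1$. By \eqref{init} and Lemma~\ref{cont}, the exponent equals $-\mu(V_0)+o(1)$ in $L^1$. So the Laplace functionals converge.

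For (b), the expression under the limit on the left is $\IE V_0(0)$. By \eqref{apriori}, it is within $Ca$ of $a^{-1}\IE[1-e^{-aV_0(0)}]$, uniformly in $N$. Apply \eqref{duallimit} with $\mu=a\delta_0$ and let $a\downarrow0$. \qed

\section{Establishment in a temporally fluctuating environment}\label{sec5}

In this section the environment is constant in space and $q\equiv1$, so that $\lambda=b-\kappa_1^2/2$. The measure $\bP^\xi$ is invariant under spatial translations and under $x\mapsto-x$.

\subsection{Growth of the mean}

\begin{lemma}\label{linear}
Let $K/N\to T>0$, and let $\phi\ge0$ be bounded and uniformly continuous. Put $\mathcal M=\exp\big(\lambda T+\kappa_1N^{-1/2}\sum_{0\le j<K}\xi_j\big)$. Then, in probability,
\[
\sum_x\bP^\xi\big((0,0)\to(x,K)\big)\phi(x/\sqrt N)-A\,P_T\phi(0)\,\mathcal M\to0 .
\]
\end{lemma}

\begin{proof}
Use the dual process with $l=1$, $n_1=K$ and $\phi_1=a\phi$, where $0<a\le1$. Then $\|V_t(y)\|_r\le Ca$, with $C$ independent of $a$. The tree bound \eqref{tree} holds under $\bP^\xi$ with the perturbed connection probabilities, so Proposition~\ref{compare} gives $\|\bE^\xi|\eta_K|^2\|_2\le CN$. Hence the sum in the statement is within $Ca$ of $AV_0(0)/a$ in $L^2$.

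Divide $[0,T-\rho]$ into $k$ intervals of length $\delta$. Let $W_0,\dots,W_{k-1}$ be the corresponding variables $W$ of Proposition~\ref{step}. The functions
\[
\tilde V_j=a\,P_{(k-j)\delta}\phi\,\prod_{j\le i<k}(1+b\delta+\kappa_1W_i)
\]
satisfy the recursion of that proposition without the quadratic term. The centred terms in the recursion are orthogonal to the $\cG$-measurable ones. So $e_j=\nm{V_{j\delta}-\tilde V_j}$ satisfies
\[
e_j^2\le(1+C\delta)e_{j+1}^2+Ca^4\delta+o(\delta).
\]
By Proposition~\ref{inject}, $e_k\to0$ as $\rho\to0$. Gr\"onwall's inequality gives $e_0\le Ca^2+o(1)$ as $\delta\to0$ and then $\rho\to0$. In the same limit the product in $\tilde V_0$ is asymptotic to $\mathcal M$ in probability, because the $W_i$ converge in law to Brownian increments. Divide by $a$ and let $a\to0$.
\end{proof}

Fix a large $T$, put $K=\lfloor TN\rfloor$, and let \emph{block} $j\ge0$ consist of the layers $jK,\dots,(j+1)K-1$. Within block $j$, for $0\le a\le a'\le K$, write
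\[
\tau_{a,a'}(z)=\bP^\xi\big((0,jK+a)\to(z,jK+a')\big),\qquad\chi_{a,a'}=|\tau_{a,a'}|_1,\qquad D_{a,a'}=\tau_{a,a'}*\tau_{a,a'} .
\]
We abbreviate $\tau^{(j)}=\tau_{0,K}$ and $\chi_j=\chi_{0,K}$. Quantities belonging to different blocks are independent and identically distributed. The variable $\mathcal M$ converges in law to a lognormal variable whose moment of order $-\alpha$ is
\begin{equation}\label{lognormal}
\exp\big(\alpha T(\alpha\kappa_1^2/2-\lambda)\big).
\end{equation}

\subsection{Extinction - proof of Theorem~\ref{threshold}(a)}
Choose $\alpha>0$ with $2\lambda/\kappa_1^2<\alpha<1/d$, and choose $\beta\in(d,1/\alpha)$. By Lemma~\ref{linear}, \eqref{lognormal} and Fatou's lemma, we can fix $T$ so that $\IE\chi_0^{-\alpha}>1$ for all large $N$. Fix such an $N$.

The variable $-\log\chi_0$ is bounded, and its Cram\'er rate function $I$ satisfies
\[
\sup_z\big(\alpha z-I(z)\big)=\log\IE\chi_0^{-\alpha}>0 .
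\]
By Cram\'er's theorem there is $z>0$ such that, for all large $i$, the event $\chi_0\cdots\chi_{i-1}\le e^{-zi}$ has probability at least $e^{-\alpha zi}$.

Take $i=\lceil\beta z^{-1}\log k\rceil$. The blocks between $k$ and $2k$ contain $\lfloor k/i\rfloor$ disjoint stretches of length $i$. Independently, each stretch has product at most $k^{-\beta}$ with probability at least $ck^{-\alpha\beta}$. Since $\alpha\beta<1$, such a stretch exists with probability tending to one. The population at its start is at most $(4LKk+1)^d$. The expected population at its end, given $\xi$, is therefore at most $C_Nk^{d-\beta}$. Letting $k\to\infty$ proves extinction. \qed

\subsection{Survival - proof of Theorem~\ref{threshold}(b)}
Choose $\alpha\in(1/d,1)$ with $\alpha<2\lambda/\kappa_1^2$, and choose $\beta\in(1/\alpha,d)$. By Theorem~\ref{BPP}, applied to $d$ independent coordinates, there is a $\IZ^d$-valued process $S$ with $S_0=0$ and $|S_{j+1}-S_j|\le1$ such that
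\begin{equation}\label{unpredictable}
P(S_{j+k}=z\mid S_0,\dots,S_j)\le Ck^{-\beta}.
\end{equation}
We count the connections which follow $S$ on scale $\sqrt N$. A random walk would give only $\beta=d/2$, which would miss the threshold.

Let $\ell=\lfloor\sqrt N\rfloor$ and $\square_z=\ell z+\{0,\dots,\ell-1\}^d$. Put
\[
m_j(x,z)=\sum_{y\in\square_z}\tau^{(j)}(y-x),\qquad m_j=\min_{x\in\square_0,\,|z|\le1}m_j(x,z).
\]
For $r,r'\in\{1,2\}$, define in block $j$
\[
Y^{rr'}_j=m_j^{-2}\sum_{0\le a\le a'\le K}|D_{0,a}|_r\,\chi_{a,a'}\,|D_{a',K}|_{r'},\qquad\Gamma_j=\ell^d\,m_j^{-2}\,|\tau^{(j)}|_\infty^2 .
\]

\begin{lemma}\label{blocks}
We can fix $T$ so that, for all large $N$,
\[
\IE Y_0^{11}\le C_TN^2,\qquad\IE Y_0^{12}+\IE Y_0^{21}\le C_TN,\qquad\IE\Gamma_0\le C_TN^{1/4-d/2},\qquad\IE(Y_0^{22})^\alpha\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
There is a finite family of nonzero continuous bumps $0\le\phi\le1$ such that every rescaled cube $(\square_z-x)/\sqrt N$ in the definition of $m_0$ covers the support of one of them. By Proposition~\ref{compare} and Jensen's inequality, $\|1/m_0\|_r\le C_T$. By Lemma~\ref{linear}, for $T\ge1$ we have $m_0\ge cT^{-d/2}\mathcal M$ with probability tending to one, where $c$ does not depend on $T$.

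By Proposition~\ref{compare} and Minkowski's inequality, $\chi_{a,a'}$ and $|D_{a,a'}|_1$ are bounded in every $L^r$. In the same way, \eqref{l2} shows that $|D_{a,a'}|_2$ has $L^r$ norm at most $C_T(a'-a+1)^{-d/4}$, which is summable. This gives the first two bounds, and $\IE Y_0^{22}\le C_T$. For the third, note that $|\tau^{(0)}|_\infty\le|\tau^{(0)}|_r$, which has $L^r$ norm at most $C_TN^{-d(1-1/r)/2}$, and take $r=4d$.

In $Y_0^{22}$, the terms with $\max(a,K-a')>M$ have total mean tending to zero as $M\to\infty$, uniformly in $N$. For fixed $a$ and $K-a'$, the norms of the two factors $D$ converge to their unperturbed values. Also $\chi_{a,a'}-A\mathcal M\to0$ in probability, by Lemma~\ref{linear}. Hence $Y_0^{22}\le CT^d/\mathcal M$ with probability tending to one, where $C$ does not depend on $T$. As $\alpha<1$, the variables $(Y_0^{22})^\alpha$ are uniformly integrable. By \eqref{lognormal},
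\[
\limsup_N\IE(Y^{22}_0)^\alpha\le(CT^d)^\alpha\exp\big(\alpha T(\alpha\kappa_1^2/2-\lambda)\big),
\]
which is less than $1/2$ for large $T$.
\end{proof}

With $x_0=0$, and with $E_S$ denoting the average over $S$, define
\[
Z_k=E_S\sum_{x_1,\dots,x_k}\ \prod_{j<k}\frac{\ind\{x_{j+1}\in\square_{S_{j+1}},\ (x_j,jK)\to(x_{j+1},(j+1)K)\}}{m_j(x_j,S_{j+1})} .
\]
Then $\bE^\xi Z_k=1$, and so $\bP^\xi(\eta_{kK}\ne\emptyset)\ge1/\bE^\xi Z_k^2$. It suffices to show that $\sup_k\bE^\xi Z_k^2$ is almost surely finite.

Two paths across block $j$ are either disjoint, or have a first and a last common vertex. By the BK inequality, the probability that $x$ is joined to $y$ and $x'$ to $y'$ across the block is at most
\begin{multline}\label{two}
\tau^{(j)}(y-x)\,\tau^{(j)}(y'-x')\\
+\sum_{a\le a'}\sum_{w,w'}\tau_{0,a}(w-x)\tau_{0,a}(w-x')\,\tau_{a,a'}(w'-w)\,\tau_{a',K}(y-w')\tau_{a',K}(y'-w').
\end{multline}
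Divide the second term by $m_j^2$, and sum over $y,y'$ with $y-y'$ fixed. The result is $\cK_j(x-x',y-y')$, where
\[
\cK_j(z,z')=m_j^{-2}\sum_{a\le a'}D_{0,a}(z)\,\chi_{a,a'}\,D_{a',K}(z').
\]

Write $\bE^\xi Z_k^2$ using two independent copies $S,S'$. Expand it according to the set $\mathcal J$ of blocks in which the second term of \eqref{two} is taken, and split $\mathcal J$ into maximal runs of consecutive blocks.

Consider a run of length $n$ which starts at block $j$. Within the run, bound the normalising factors below by their minima $m_j,\dots,m_{j+n-1}$, and drop the constraints on the endpoints. Given its entry points $x_j,x_j'$, the run then contributes at most $F(x_j-x_j')$, where $F=\cK_j\cdots\cK_{j+n-1}\ind$. By Cauchy--Schwarz between consecutive blocks,
\[
|F|_1\le Y_j^{11}\quad(n=1),\qquad|F|_1\le Y_j^{12}\,Y^{22}_{j+1}\cdots Y^{22}_{j+n-2}\,Y^{21}_{j+n-1}\quad(n\ge2).
\]
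Lemma~\ref{blocks} and independence give $\IE|F|_1^\alpha\le C_TN^{2\alpha}2^{-n}$.

If $j\ge1$, block $j-1$ is not in $\mathcal J$. Whatever the entry points of block $j-1$, this block and the run together contribute at most $\tilde F(S_j-S_j')$, where
\[
\tilde F(z)=m_{j-1}^{-2}|\tau^{(j-1)}|_\infty^2\sum_{x\in\square_z,\,x'\in\square_0}F(x-x'),\qquad|\tilde F|_1=\Gamma_{j-1}|F|_1 .
\]
Every other block outside $\mathcal J$ contributes a probability kernel.

Let $1\le j_1<j_2<\cdots$ be the positive starting indices of runs, let $F_1,F_2,\dots$ be their functions, and set $j_0=0$. Let $F_0$ belong to the run which starts at block $0$, with $|F_0|_1$ read as $1$ if there is none. Sum over the endpoints from the last block backwards, and then average over $S,S'$ using \eqref{unpredictable}. This gives
\[
\sup_k\bE^\xi Z_k^2\le\sum_{\mathcal J\text{ finite}}|F_0|_1\prod_{i\ge1}C(j_i-j_{i-1})^{-\beta}\,\Gamma_{j_i-1}\,|F_i|_1 .
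\]
The random factors in each product depend on disjoint sets of blocks. Since $d\ge5$, we have $2+1/4-d/2\le-1/4$. Raise the last inequality to the power $\alpha$, use the subadditivity of $z\mapsto z^\alpha$, and take expectations. Summing over the lengths and positions of the runs,
\[
\IE\Big(\sup_k\bE^\xi Z_k^2\Big)^\alpha\le(1+C_TN^{2\alpha})\sum_{i\ge0}\Big(C_TN^{-\alpha/4}\sum_{n\ge1}n^{-\alpha\beta}\Big)^i .
\]
Because $\alpha\beta>1$, this is finite for all large $N$. \qed

\appendix
\section{Correlation inequalities and unpredictable paths}\label{app}

We use two inequalities for independent, not necessarily identically distributed, Bernoulli variables. Here these are the bonds and the colours. Harris' inequality says that increasing functions have nonnegative covariance. The BK inequality says that the probability that increasing events occur disjointly is at most the product of their probabilities. See Grimmett (1999), Chapter 2. Bounds such as \eqref{tree} and \eqref{mom} are the tree-graph inequalities of Aizenman and Newman (1984).

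\begin{theorem}[Benjamini, Pemantle and Peres, 1998]\label{BPP}
For every $a<1$ there are a constant $C$ and an integer-valued nearest-neighbour process $(S_j)_{j\ge0}$, started at zero, such that
\[
P(S_{j+k}=z\mid S_0,\dots,S_j)\le Ck^{-a}\qquad\text{for all }j\ge0,\ k\ge1,\ z\in\IZ .
\]
\end{theorem}

\section*{References}
\addcontentsline{toc}{section}{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

M. Aizenman and C. M. Newman (1984). Tree graph inequalities and critical behavior in percolation models. \emph{J. Statist. Phys.} 36.

I. Benjamini, R. Pemantle and Y. Peres (1998). Unpredictable paths and percolation. \emph{Ann. Probab.} 26.

C. B\"oinghoff and M. Hutzenthaler (2012). Branching diffusions in random environment. \emph{Markov Process. Related Fields} 18.

Z.-Q. Chen, Y.-X. Ren and G. Zhao (2026). Persistence and local extinction for superprocesses in random environments. arXiv:2604.20094.

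J. Chetwynd-Diggle and A. Klimek (2019). Rare mutations in the spatial Lambda-Fleming-Viot model in a fluctuating environment and SuperBrownian Motion. arXiv:1901.04374.

J. T. Cox, R. Durrett and E. A. Perkins (2000). Rescaled voter models converge to super-Brownian motion. \emph{Ann. Probab.} 28.

J. T. Cox and E. A. Perkins (2020). Rescaling the spatial Lambda-Fleming-Viot process and convergence to super-Brownian motion. \emph{Electron. J. Probab.} 25.

R. Durrett and E. A. Perkins (1999). Rescaled contact processes converge to super-Brownian motion in two or more dimensions. \emph{Probab. Theory Related Fields} 114.

G. Grimmett (1999). \emph{Percolation}, second edition. Springer.

R. van der Hofstad, F. den Hollander and G. Slade (2002). Construction of the incipient infinite cluster for spread-out oriented percolation above $4+1$ dimensions. \emph{Comm. Math. Phys.} 231.

R. van der Hofstad and G. Slade (2003). Convergence of critical oriented percolation to super-Brownian motion above $4+1$ dimensions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39.

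J. Hong, J. Xiong and W. Xu (2026). A phase transition and critical persistence for superprocesses in random environments. arXiv:2611.36845.

H. Kesten, V. Sidoravicius and M. E. Vares (2022). Oriented percolation in a random environment. \emph{Electron. J. Probab.} 27.

W. Kinzel (1985). Phase transitions of cellular automata. \emph{Z. Phys. B} 58.

A. Klimek and T. C. Rosati (2020). The spatial $\Lambda$-Fleming-Viot process in a random environment. arXiv:2004.05931.

L. Mytnik (1996). Superprocesses in random environments. \emph{Ann. Probab.} 24.

L. Mytnik and J. Xiong (2007). Local extinction for superprocesses in random environments. \emph{Electron. J. Probab.} 12.

M. Nakashima (2015). Branching random walks in random environment and super-Brownian motion in random environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51.

C. M. Newman (1980). Normal fluctuations and the FKG inequalities. \emph{Comm. Math. Phys.} 74.

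W. L. Smith and W. E. Wilkinson (1969). On branching processes in random environments. \emph{Ann. Math. Statist.} 40.

J. M. Swart (2009). The contact process seen from a typical infected site. \emph{J. Theoret. Probab.} 22.

F. L. Toninelli (2008). Disordered pinning models and copolymers: beyond annealed bounds. \emph{Ann. Appl. Probab.} 18.

T. Vojta and J. A. Hoyos (2015). Infinite-noise criticality: nonequilibrium phase transitions in fluctuating environments. \emph{Europhys. Lett.} 112.

\endgroup
\end{document}
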